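\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\eop}{\hfill$\square$}
\begin{document}

\title{A sharp gap criterion for universal spectral fluctuations
on quantum chains and rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a gap in the classical resonance spectrum entails universal
spectral fluctuations for every quantum graph whose vertices have degree at
most two. The scatterers are arbitrary and the lengths incommensurate. With
$N$ directed edges and a gap $\Delta_g$, the condition $N\Delta_g\to\infty$
makes all correlation functions converge to those of the circular unitary
ensemble. The perturbative sigma model requires $N\Delta_g^2\to\infty$. We
then show by two case studies that the result is sharp: no constant lower
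bound on $N\Delta_g$ suffices, and the criterion fails for trees with
vertices of degree three.
\end{abstract}

\maketitle

\section{Introduction}

We ask when the classical dynamics on an individual quantum graph forces the
quantum spectrum to fluctuate like that of a random matrix. Let $N$ be the
number of directed edges, and let $\Delta_g$ be the distance between the
eigenvalue $1$ of the classical transition matrix and its other eigenvalues.

Tanner \cite{Tanner} conjectured random-matrix behavior whenever $\Delta_g$
closes more slowly than $1/N$. The supersymmetric sigma model of Altland,
Gnutzmann, Haake and Micklitz \cite{AGHM}, building on \cite{GA}, predicts
the two-point correlator of the circular unitary ensemble (CUE) under the
stronger condition $N\Delta_g^2\to\infty$. Higher correlators were treated in
\cite{PW}. These derivations expand in the decaying modes without controlling
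the remainder.

The rigorous results are of a different kind. Maltsev and Osman \cite{MO}
obtained the random-matrix variance of linear statistics for two ensembles of
quantum graphs, on scales far above the level spacing. Universality on the
scale of the spacing has recently been proven for adjacency matrices of
random regular graphs \cite{OAI,HHW}. Closest to us is the work of Killip and
Stoiciu \cite{KS}, who found the local statistics of the circular $\beta$
ensemble for certain five-diagonal unitary matrices with random phases. Their
matrices describe chains whose $j$th scatterer reflects with probability
close to $2/(\beta j)$. That profile is prescribed, and classical resonances
play no role. We know of no published proof of the gap criterion for a class
of graphs with arbitrary vertex matrices.

Here we give such a proof for all chains and rings, at Tanner's threshold and
for correlators of every order. We assume nothing about the scatterers beyond
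the gap. One might expect localization rather than universality in one
dimension, but the gap condition turns out to be very rigid there. The
classical resonances are the eigenfrequencies of a damped string whose
damping is the local resistance. Castro and Cox \cite{CC} discovered that
the damping $1/x$ extinguishes all motion in finite time, and Freitas, Hefti
and Siegl \cite{FHS} showed that it is the only member of the family
$\alpha/x$ with empty spectrum. We show that every gapped sequence of chains
or rings is driven to this profile or its mirror image. It is precisely the
profile which yields $\beta=2$ in \cite{KS}.

Our theorem is not a proof of the sigma-model prediction for highly connected
graphs, about which we make no claim. The restriction on the degree is
however not a defect of the method, since the statement is false for degree
three.

The paper runs as follows. Sect.~\ref{sec:setting} defines levels and
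resonances and states the results. --- In Sect.~\ref{sec:classical} we work
out the classical dynamics of chains and what the gap enforces. ---
Sect.~\ref{sec:universal} turns that information into universal level
statistics. --- The two case studies of Sect.~\ref{sec:limits} mark the limits
of validity, and Sect.~\ref{sec:open} lists open questions. Three appendices
contain the rigidity argument, the extension to rings, and a moment bound.

\section{Graphs, levels and resonances}
\label{sec:setting}

{\bf Preliminaries:} We take a connected graph with $n$ bonds. Each bond
carries two oppositely directed edges, so that $N=2n$. Unitary matrices at the
vertices make up the scattering matrix $S$. The quantum map is $U(k)=ST(k)$
with $T(k)=\mathrm{diag}(\e^{\I kL_e})$.

We assume that the $N$ lengths $L_e$ are rationally independent, or else that
the graph is \textit{reciprocal}: the two edges of each bond are equally long,
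and the $n$ bond lengths are rationally independent. In either case the
average $\langle\cdot\rangle$ over $k$ is an average over a torus of phases,
and the $n$ round-trip phases of the bonds are independent and uniform. All
probabilities refer to this average unless stated otherwise.

If no vertex meets more than two bonds, the graph is a chain with a mirror at
each end, or a ring. To have at most one edge between two vertices, as in
\cite{AGHM}, one may halve every edge by a reflectionless vertex. This does
not change the rescaled levels and resonances defined next.

{\bf Levels:} Give the bonds weights $w_b>0$ with $\sum_bw_b=1$. Let $W$ be
the diagonal matrix with entry $w_b/2$ on both edges of the bond $b$. The
\textit{levels} are the real zeros $\lambda_i$ of
\begin{equation}
\det\big(1-U(k)\,\e^{\I\lambda W}\big).
\end{equation}
For $w_b=1/n$ they are the eigenphases of $U(k)$, multiplied by $-N$ and
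continued periodically. This is the case studied in \cite{AGHM}. For a
reciprocal graph with $w_b\propto L_b$ they are the rescaled wave numbers of
the graph's eigenstates, measured from $k$. The levels form a stationary point
process with mean spacing $2\pi$.

{\bf Classical resonances:} The transition matrix is
$\mathcal F_{ee'}=|S_{ee'}|^2$. The \textit{resonances} \cite{BG} are the zeros of
\begin{equation}
D(s)=\det\big(1-\mathcal F\,\e^{-sW}\big),
\end{equation}
with one zero at $s=0$ removed. We write $g$ for the smallest modulus of a
resonance. For $w_b=1/n$ the zeros are $s=N\ln\mu$, with $\mu$ a nonzero
eigenvalue of $\mathcal F$. Let $\Delta_g$ be the minimum of $|1-\mu|$ over
all eigenvalues, after one eigenvalue $1$ is removed. Since $|\mu|\le1$,
\begin{equation}
\label{eq:gDelta}
N\Delta_g\le g\le4\pi N\Delta_g .
\end{equation}
So $g\to\infty$ is Tanner's condition. It holds in particular for
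$\Delta_g\ge N^{-\nu}$ with any $\nu<1$, whereas \cite{AGHM} needs $\nu<1/2$.

{\bf Theorem 1:} \textit{Take any sequence of chains or rings with
$g\to\infty$. For every $p$ and every continuous $h$ of compact support,}
\begin{equation}
\label{eq:main}
\Big\langle\sum_{i_1,\dots,i_p\ \mathrm{distinct}}
h(\lambda_{i_1},\dots,\lambda_{i_p})\Big\rangle\to
\int d^p\lambda\;h(\lambda_1,\dots,\lambda_p)\,
\det\left[\frac{\sin\frac12(\lambda_i-\lambda_j)}
{\pi(\lambda_i-\lambda_j)}\right]_{i,j=1}^p .
\end{equation}
\textit{For $w_b=1/n$, the center-phase average of the same sum for the single
map $U(k)$ converges to the same limit, in mean square over $k$.}

The case $p=2$ is the CUE prediction for the correlator $R(e)$ of
\cite{AGHM}, with $\lambda_1-\lambda_2=2e$. Note that the theorem includes
reciprocal chains with real symmetric vertex matrices. These are time reversal
invariant and nevertheless follow the unitary ensemble.

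We write $\mathrm{Sine}_\beta$ for the local limit of the circular $\beta$
ensemble \cite{KS}, so that (\ref{eq:main}) describes $\mathrm{Sine}_2$. The
next two statements refer to $w_b=1/n$.

{\bf Theorem 2:} \textit{For every $M$ there is a sequence of chains with
$N\to\infty$ and $N\Delta_g\ge M$ whose levels converge to
$\mathrm{Sine}_\beta$ with $\beta\neq2$.}

{\bf Theorem 3:} \textit{There is a sequence of trees of maximal degree three
with $N\Delta_g\to\infty$ whose levels do not converge to any
$\mathrm{Sine}_\beta$, even along a subsequence.}

\section{Classical dynamics of chains}
\label{sec:classical}

\subsection{Spectral determinant}
\label{sub:det}

We lay the chain out on $[0,1]$, with the $j$th inner vertex at
$x_j=w_1+\dots+w_j$. Let $a_j$ be its reflection probability. We may assume
$a_j<1$, because a perfect inner mirror makes $g=0$ in a chain and turns a
ring into a chain. The resistances $r_j$ define the \textit{profile}
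\begin{equation}
\rho=\sum_jr_j\,\delta_{x_j},\qquad r_j=\frac{a_j}{1-a_j}.
\end{equation}

The block of $\mathcal F$ at the vertex $j$ is
$\big({1-a_j\atop a_j}\;{a_j\atop1-a_j}\big)$. The coefficient of $a_j$ has
rank one, so $D$ is an affine function of each $a_j$. Hence $D$ is the mean of
its values for a random chain in which, independently, the vertex $j$ is a
mirror with probability $a_j$ and transparent otherwise. The mirrors cut the
chain into pieces of lengths $\ell$, each carrying one periodic orbit. Thus
\begin{equation}
\label{eq:pieces}
D(s)=\mathbb E\prod_{\rm pieces}\big(1-\e^{-s\ell}\big).
\end{equation}

An example is $a_j=1/(j+1)$ with equal weights. The pieces are then
distributed like the cycles of a uniform random permutation of $n$ objects
(the Feller coupling \cite{ABT}). The corresponding permutation matrix $P$ has
$\mathbb E\det(1-zP)=1-z$, so
\begin{equation}
\label{eq:example}
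D(s)=1-\e^{-s/n}.
\end{equation}
All eigenvalues of $\mathcal F$ other than $\pm1$ vanish, and $\Delta_g=1$
for every $n\ge2$.

For limits we need general profiles. Put $\tau_s(\ell)=(1-\e^{-s\ell})/s$. For
a measure $\rho$ on $(0,1)$ with $\kappa=\int x(1-x)\,d\rho<\infty$, define
\begin{equation}
\label{eq:u}
u(x;s)=\sum_{m\ge0}s^m\!\!\int\limits_{0<y_1<\dots<y_m<x}\!\!
\tau_s(y_1)\,\tau_s(y_2-y_1)\cdots\tau_s(x-y_m)\;d\rho^{\otimes m},
\qquad f(s)=u(1;s).
\end{equation}
The term $m=0$ is $\tau_s(x)$. For a chain, (\ref{eq:pieces}) says that
$D(s)=sf(s)\prod_j(1-a_j)$, so the resonances are the zeros of $f$.

We have $|\tau_s(\ell)|\le\ell\e^{|s|\ell}$ and $y'-y\le y'(1-y)$. The
integrand is therefore at most $x\,\e^{|s|}\prod_iy_i(1-y_i)$ in modulus, and
\begin{equation}
\label{eq:type}
|u(x;s)|\le x\,\e^{(1+\kappa)|s|}.
\end{equation}
After symmetrization the integrand is continuous, since $\tau_s(0)=0$. The
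same bound thus gives a \textit{continuity property}: if the finite measures
$x(1-x)\rho_n$ converge weakly on $(0,1)$ to $x(1-x)\rho$, then $f_n\to f$
locally uniformly.

\subsection{A damped string}

A resonance comes with densities $p_\pm(x)$ of right and left movers, which
obey $p_\pm'=\mp sp_\pm/2$ along the bonds. At the vertex $j$ the current
$J=p_+-p_-$ is continuous, while $p_++p_-$ jumps by $-2r_jJ$. Eliminating
$p_++p_-=-2J'/s$ we find
\begin{equation}
\label{eq:string}
J''=\tfrac14s^2J+s\rho J,\qquad J(0)=J(1)=0 .
\end{equation}
Conversely, a nonzero solution with $s\ne0$ yields such densities, hence a
resonance. Equation (\ref{eq:string}) is the eigenvalue problem of a string
with damping $\rho$.

We regard it on the Sobolev space $H^1_0(0,1)$ with norm $\|J'\|$, where
$\|\cdot\|$ is the $L^2$ norm. The form
\begin{equation}
Q_s(J)=\|J'\|^2+\tfrac14s^2\|J\|^2+s\int|J|^2d\rho
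\end{equation}
defines an operator $\cT(s)$ which differs from the identity by a compact
operator and is polynomial in $s$. Its null vectors are the solutions of
(\ref{eq:string}).

\subsection{What the gap enforces}
\label{sub:rigid}

We label the members of a sequence by $n$. Vague convergence will mean
convergence against continuous functions with compact support in $(0,1)$.

{\bf Proposition 4:} \textit{Let $g\to\infty$ along a sequence of chains.
Then every subsequence has a further one along which $\rho_n$ converges
vaguely to $dx/x$ or to $dx/(1-x)$.}

{\bf Proof:} The operator $\cT_n(s)$ is invertible for $|s|<g$. It is
self-adjoint for real $s$ and equals the identity at $s=0$. Hence
\begin{equation}
\label{eq:pos}
Q_{-t}(J)\ge0\qquad\text{for }0<t<g .
\end{equation}
Let $\chi$ equal $1$ on $(0,\epsilon]$ and fall linearly to $0$ at
$2\epsilon$. We insert $\chi J$ into (\ref{eq:pos}) with $t=1/\epsilon$ and
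use $|J(x)|^2\le x\|J'\|^2$. This gives
$\|(\chi J)'\|^2\le(1+\sqrt2)^2\|J'\|^2$ and
$t^2\|\chi J\|^2/4\le\|J'\|^2/2$, so that
\begin{equation}
\label{eq:layer}
\int_{(0,\epsilon]}|J|^2d\rho_n\le7\epsilon\,\|J'\|^2
\qquad\text{for }1/g<\epsilon\le1/2 .
\end{equation}
The same holds at the other end.

Fixed test functions in (\ref{eq:pos}) show that $\rho_n$ is bounded on
compact subsets of $(0,1)$. So a subsequence has a vague limit $\rho$. That
limit obeys (\ref{eq:pos}) for all $t>0$, first for compactly supported $J$
and then for all $J$ by Fatou's lemma. It therefore obeys (\ref{eq:layer})
for all $\epsilon\le1/2$.

The unit ball of $H^1_0$ is compact under uniform convergence. Vague
convergence and (\ref{eq:layer}) thus imply $\cT_n(s)\to\cT(s)$ in norm,
locally uniformly in $s$. By the analytic Fredholm theorem, $\cT(s)$ is
invertible outside a discrete set. The inverses $\cT_n^{-1}$ therefore
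converge on a small circle around any given $s_0$, and the maximum principle
bounds them at $s_0$. Hence $\cT(s_0)$ is invertible too.

The limiting string has no eigenfrequency at all. We show in
App.~\ref{app:rigid} that this leaves only $\rho=dx/x$ and $\rho=dx/(1-x)$.
\eop

\section{The universal limit}
\label{sec:universal}

{\bf Proposition 5:} \textit{If the profiles of a sequence of chains converge
vaguely to $(2/\beta)\,dx/x$ or its mirror image, the levels converge to
$\mathrm{Sine}_\beta$, together with all their correlation functions.}

The proof follows the relative-phase method of \cite{KS}. We need a version
which tolerates arbitrary weights, vague convergence, and arbitrary
scatterers near both ends.

\subsection{The relative phase}

Let $B(x;\lambda)$ be the amplitude with which a wave sent to the left from
$x$ returns. The phases of the vertex matrices can be absorbed in the
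round-trip phases. Along a bond $B$ then picks up the round-trip phase and
the factor $\e^{\I\lambda\Delta x}$. At the vertex $j$ it changes as
\begin{equation}
\label{eq:moebius}
B\mapsto\frac{B-\sqrt{a_j}}{1-\sqrt{a_j}\,B}.
\end{equation}
For $\lambda>0$ let $\psi(x;\lambda)\ge0$ be the increase of $\arg B$ between
$0$ and $\lambda$. It grows like $\lambda x$ between the vertices and jumps at
$x_j$ by
\begin{equation}
\label{eq:jump}
\Delta\psi=2\,\mathrm{Im}\ln
\frac{1-\sqrt{a_j}\,\e^{\I\omega_j}}{1-\sqrt{a_j}\,\e^{\I(\omega_j+\psi)}} .
\end{equation}
Here $\omega_j=\arg B(x_j^-;0)$. Each $\omega_j$ contains a fresh round-trip
phase, so these angles are independent and uniform.

We shall use two properties. The jump has mean zero over $\omega_j$, whence
$\langle\psi(x;\lambda)\rangle=\lambda x$. Moreover, $\psi+\Delta\psi$
increases with $\psi$, since (\ref{eq:moebius}) preserves the orientation of
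the unit circle.

\subsection{Removing the ends}
\label{sub:ends}

Let $\cN(\lambda)$ count the levels in $(0,\lambda]$. A level occurs when the
reflection amplitudes to the left and to the right of the point $1-\epsilon$
have product $1$. So
\begin{equation}
\cN(\lambda)=\left\lfloor
\frac{\psi(1-\epsilon;\lambda)+\psi_R(\lambda)+\omega}{2\pi}\right\rfloor .
\end{equation}
The relative phase $\psi_R\ge0$ of the right part has mean $\epsilon\lambda$.
The angle $\omega\in[0,2\pi)$ is uniform and independent of both relative
phases, because it contains the round-trip phase of the bond that was cut.

Now restart the recursion from $\tilde\psi=0$ at $x=\epsilon$, with the same
angles $\omega_j$. Monotonicity gives $\tilde\psi\le\psi$, and
$\langle\psi-\tilde\psi\rangle=\epsilon\lambda$. The number
$\tilde\cN(\lambda)=\lfloor(\tilde\psi(1-\epsilon;\lambda)+\omega)/2\pi\rfloor$
is distributed like the level count of the chain truncated by mirrors at
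$\epsilon$ and $1-\epsilon$. It satisfies $\tilde\cN\le\cN$ and
\begin{equation}
\label{eq:trunc}
\mathrm{Prob}\big(\cN(\lambda)\ne\tilde\cN(\lambda)\big)
\le\big\langle\cN(\lambda)-\tilde\cN(\lambda)\big\rangle
=\epsilon\lambda/\pi ,
\end{equation}
whatever the scatterers near the ends may be.

Suppose that $\rho_n$ converges vaguely to a measure $\rho$ without atoms.
On $[\epsilon,1-\epsilon]$ we then have $\max_ja_j\to0$, and
$\sum_ja_j\delta_{x_j}\to\rho$. By the functional central limit theorem,
\[
X_n(x)=\sum_{\epsilon<x_j\le x}\sqrt{a_j}\,\e^{\I\omega_j}
\]
converges to an isotropic complex Gaussian process $X$ with independent
increments and $\langle|dX|^2\rangle=d\rho$. The jump (\ref{eq:jump}) equals
$2\,\mathrm{Im}[(\e^{\I\psi}-1)\Delta X_n]$ up to a martingale difference of
size $\mathcal O(a_j)$. These remainders have total variance
$\mathcal O(\sum a_j^2)\to0$.

Stochastic equations with bounded Lipschitz coefficients are stable under
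convergence in law of driving martingales with bounded variance
\cite[Thm.~5.4]{KP}. Hence $\tilde\psi$ converges, jointly for finitely many
$\lambda$, to the solution of
\begin{equation}
d\tilde\psi=\lambda\,dx+2\,\mathrm{Im}\big[(\e^{\I\tilde\psi}-1)\,dX\big],
\qquad\tilde\psi(\epsilon)=0 .
\end{equation}
After averaging over $\omega$, the joint law of the counts $\tilde\cN$ is a
continuous function of the $\tilde\psi$. It thus has a limit which depends
only on $\rho$ and $\epsilon$.

Letting $\epsilon\to0$ in (\ref{eq:trunc}), we see that the joint law of the
counts $\cN$ has a limit which depends only on $\rho$. By stationarity this
determines the limit of the level process. All moments of the counts are
bounded (App.~\ref{app:moments}), so the correlation functions converge too.

\subsection{Identification of the limit}

Equation (\ref{eq:moebius}) is the Szeg\H{o} recursion. Killip and Nenciu
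\cite{KN} proved the following (see \cite[Sect.~1]{KS} for this form). Take
equal weights and independent random $a_j$ with density proportional to
$(1-a)^{\beta j/2-1}$. Then the $n$ numbers $\e^{\I\lambda_i/n}$ are
distributed exactly according to the circular $\beta$ ensemble.

For these chains $r_j$ has mean $2/(\beta j)+\mathcal O(j^{-2})$ and variance
$\mathcal O(j^{-2})$ at large $j$. So $\sum_j(r_j-2/(\beta j))$ converges
almost surely, and $\rho_n\to(2/\beta)\,dx/x$. The limit belonging to this
profile must therefore be $\mathrm{Sine}_\beta$. Reversing a chain does not
change its levels, and Proposition 5 is proven. \eop

\subsection{Proof of Theorem 1}

For chains, Propositions 4 and 5 show that every subsequence has a further
one along which (\ref{eq:main}) holds. So (\ref{eq:main}) holds for the whole
sequence. Rings are treated in App.~\ref{app:ring}.

It remains to replace the $k$-average by the center-phase average. Let
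$Y(\lambda)$ be the sum in (\ref{eq:main}) with all levels shifted by
$-\lambda$, and let $y$ be the right-hand side. The center-phase average
$\bar Y$ is the mean of $Y$ over its period $2\pi N$. It is also the mean of
the averages over all windows of a fixed length $\Lambda$. Convexity and
stationarity give
\begin{equation}
\big\langle|\bar Y-y|^2\big\rangle\le
\Big\langle\Big|\frac1\Lambda\int_0^\Lambda Y(\lambda)\,d\lambda-y
\Big|^2\Big\rangle .
\end{equation}
By (\ref{eq:main}), the right-hand side tends to its value for
$\mathrm{Sine}_2$. That value vanishes as $\Lambda\to\infty$, because the sine
kernel decays. \eop

Gapped chains are easy to write down. By the continuity property and
(\ref{eq:example}), any sequence with $x(1-x)\rho_n\to(1-x)\,dx$ weakly has
$f_n\to1$, hence $g\to\infty$. For instance, take a reciprocal chain of length
$\ln P$ with $P$ prime, put a resistance $1/p$ at distance $\ln p$ from the
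left end for each prime $p<P$, and let $w_b\propto L_b$. Mertens' theorem gives
the required convergence, so the wave numbers have CUE statistics as
$P\to\infty$. Mirrors attached to the primes go back to Sierra \cite{Sierra}.

\section{Limits of validity}
\label{sec:limits}

We shall use that $\mathrm{Sine}_\beta$ has no point in an interval of length
$\lambda$ with probability
\begin{equation}
\label{eq:void}
\exp\big[-(\beta/64+o(1))\lambda^2\big],\qquad\lambda\to\infty .
\end{equation}
This was proven by Valk\'o and Vir\'ag \cite{VV}, whose process agrees with
the circular limit \cite{Nakano}. In particular, different $\beta$ give
different processes.

\subsection{The threshold}

Take equal weights and $r_j=\alpha/j$. By the continuity property, $f_n$
converges to the function $f^{(\alpha)}$ of the profile $\alpha\,dx/x$. By
the same property $f^{(\alpha)}\to f^{(1)}$ locally uniformly as $\alpha\to1$,
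and $f^{(1)}=1$ by (\ref{eq:example}).

Given $M$, we choose $\alpha\neq1$ so close to $1$ that $f^{(\alpha)}$ has no
zero in $|s|\le4\pi M$. For large $n$ the same is true of $f_n$, and
(\ref{eq:gDelta}) gives $N\Delta_g\ge M$. By Proposition 5 the levels converge
to $\mathrm{Sine}_{2/\alpha}$. This proves Theorem 2. \eop

\subsection{Combs}

That rare strong reflectors can spoil the circular ensembles was noted in
\cite{KS}. We shall produce such reflectors by interference, so that the
classical dynamics does not notice them.

{\bf Construction:} The spine of the comb is a chain of $K$ segments. Each
consists of $m$ bonds joined by reflectionless vertices. To the $j$th
junction of two segments we attach a tooth, a single bond ending in a mirror.
The vertex matrix there transmits the antisymmetric combination of the two
spine amplitudes unchanged. On the symmetric combination and the tooth
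amplitude it acts as
\begin{equation}
\begin{pmatrix}c_j&\sqrt{1-c_j^2}\\ \sqrt{1-c_j^2}&-c_j\end{pmatrix},
\qquad c_j=\frac{j-1}{j+1}.
\end{equation}
As $m\to\infty$ at fixed $K$, the weight of each segment tends to $1/K$ and
that of each tooth to $0$. The classical and quantum determinants depend
continuously on these weights, so we first give the teeth weight zero.

{\bf Classical dynamics:} A particle is reflected directly with probability
$(1-c_j)^2/4$. It enters the tooth with probability $(1-c_j^2)/2$ and then
leaves in either direction with equal probability. The junction thus acts as
a scatterer with $a_j=(1-c_j)/2=1/(j+1)$. By (\ref{eq:example}), $D(s)$ is a
nonzero multiple of $1-\e^{-s/K}$. Hurwitz's theorem gives $g\ge\pi K$ for all
large $m$.

{\bf Quantum dynamics:} If $\varphi_j$ is the round-trip phase of the tooth,
the symmetric combination is multiplied by
$z_j=(c_j+\e^{\I\varphi_j})/(1+c_j\e^{\I\varphi_j})$. The junction is then a
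scatterer with transmission probability $|1+z_j|^2/4$. The $z_j$ are
independent, and their arguments have the Poisson kernel as density, which is
at least $1/(2\pi j)$. Given the $z_j$, we have a chain of the kind studied in
Sect.~\ref{sec:universal}.

Call a scatterer strong if its transmission probability is below $\eta$. We
fix $\eta$ so small that a strong scatterer maps any $\psi\le0.4$ to a value
below $0.1$ with probability at least $1/2$. This is possible because the
derivative of (\ref{eq:moebius}) tends to zero as $a_j\to1$, uniformly away
from $B=1$.

Let $\lambda\le K/80$ be a positive integer, and divide $(0,1)$ into
$q=20\lambda$ equal cells. Each cell contains a strong scatterer with
probability at least $c/q$, independently of the others, where $c>0$ is an
absolute constant. Suppose that all cells do, and select one such scatterer in
each. Between consecutive selected scatterers the mean of $\psi$ grows by at
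most $0.1$. If $\psi\le0.1$ after one of them, then $\psi\le0.4$ before the
next with probability at least $1/2$, by Markov's inequality. So with
probability at least $1/4$ we have $\psi\le0.1$ after the next one as well.

In the same way $\psi\le0.4$ at the right end with probability at least $1/2$,
and then there is no level in $[0,\lambda]$ with probability at least $1/2$.
Altogether
\begin{equation}
\label{eq:combvoid}
\mathrm{Prob}\big(\text{no level in }[0,\lambda]\big)
\ge(c/q)^q\,4^{-q-1}\ge\e^{-C\lambda\ln2\lambda},
\end{equation}
with $C$ independent of $K$.

For each $K$ we now choose $m$ so large that $g\ge\pi K$, and that the comb
satisfies (\ref{eq:combvoid}) up to a factor $1/2$ for all the $\lambda$
considered. As $K\to\infty$ we have $N\Delta_g\to\infty$. Every limit of the
level process inherits the lower bound, which contradicts (\ref{eq:void}) for
every $\beta$. This proves Theorem 3. \eop

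\section{What remains open}
\label{sec:open}

For graphs of degree at most two, the gap criterion is now a theorem with the
optimal threshold. The proof works by compactness and gives no rate, so it
does not test the error estimate $1/(N\Delta_g^2)$ of \cite{AGHM}. Nor is the
gap necessary as it stands. An almost perfect mirror at the first inner vertex
destroys it but leaves the limit in Proposition 5 unchanged.

The combs show that a criterion for general graphs needs a further hypothesis,
which must exclude narrow quantum resonances that are invisible classically.
Floquet maps with a smooth classical limit are not touched by our argument.

\appendix

\section{Profiles without resonances}
\label{app:rigid}

Let $\rho$ be a locally finite measure on $(0,1)$ which obeys (\ref{eq:pos})
for all $t>0$ and for which $\cT(s)$ is invertible for all $s$. We prove that
$\rho$ is $dx/x$ or $dx/(1-x)$.

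{\bf The determinant is constant:} Apply (\ref{eq:layer}), with $2\epsilon$
for $\epsilon$, to the trapezoid which equals $1$ on $[\epsilon,2\epsilon]$
and vanishes at $0$ and $3\epsilon$. We get
\begin{equation}
\label{eq:dyadic}
\rho([\epsilon,2\epsilon])\le28\qquad(\epsilon\le1/4),
\end{equation}
and likewise at the other end. So $\kappa<\infty$, and (\ref{eq:u}) is defined.
It solves
\begin{equation}
\label{eq:uode}
u''+su'=s\rho u,\qquad u(0)=0,\quad u'(0)=1 .
\end{equation}
Let $v(x;s)$ be the same series built from the right end. From
$\tau_s(\ell+\ell')=\e^{-s\ell}\tau_s(\ell')+\tau_s(\ell)\e^{-s\ell'}
+s\tau_s(\ell)\tau_s(\ell')$ we find, term by term,
\begin{equation}
\label{eq:wronski}
f=u'v-uv'+suv
\end{equation}
at every $x$ which is not an atom. This is the Wronskian of $\e^{sx/2}u$ and
$\e^{-sx/2}v$. Both solve the differential equation in (\ref{eq:string}), and
each is Lipschitz near the end at which it vanishes. A zero of $f$ would make
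them proportional and so give a null vector of $\cT(s)$. Hence $f$ has no
zeros, and (\ref{eq:type}) implies $f(s)=\e^{bs}$ with real $b$.

For $\mathrm{Re}\,s\ge0$ we have $|\tau_s(\ell)|\le\min(\ell,2/|s|)$. In
(\ref{eq:u}), assign to each $y_i\le1/2$ the interval on its left and to each
$y_i>1/2$ the interval on its right. The one remaining factor is at most $1$.
With (\ref{eq:dyadic}),
\begin{equation}
\label{eq:poly}
|u(x;s)|\le\exp\int\min\big(|s|y,|s|(1-y),2\big)\,d\rho(y)\le C(1+|s|)^C .
\end{equation}
For $s>0$ we also have $f(s)\ge\tau_s(1)$. Therefore $b=0$ and $f\equiv1$.

For $t>0$ the function $u(x;t)$ increases with $x$, so $0<u(x;t)\le1$. Since
$\tau_{-t}(\ell)=\e^{t\ell}\tau_t(\ell)$, it follows that
\begin{equation}
\label{eq:negaxis}
0<u(x;-t)\le\e^{tx}\qquad(0<x<1).
\end{equation}
For the lower bound, note that a zero at $x$ would let us cut off
$\e^{-ty/2}u(y;-t)$ at $y=x$ and obtain $Q_{-t}(J)=0$ with $J\ne0$. This is
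impossible, since $\cT(-t)$ is nonnegative and invertible. The same statements
hold for $v$.

{\bf All atoms have mass less than one:} By symmetry consider $x_0\le1/2$. Let
$J$ solve $J''=t^2J/4$ away from $x_0$, with $J(x_0)=1$ and $J(0)=J(1)=0$.
Then (\ref{eq:pos}) gives
\begin{equation}
\rho(\{x_0\})+\int_{(0,x_0)}\frac{\sinh^2(tx/2)}{\sinh^2(tx_0/2)}\,d\rho
\le\coth\frac{tx_0}2=1+\mathcal O(\e^{-tx_0}).
\end{equation}
Letting $t\to\infty$ we see that the mass at $x_0$ is at most $1$. If it equals
$1$, then $\rho$ vanishes on $(0,x_0)$.

In that case approximate $\rho$ on $(x_0,1)$ by finitely many atoms, in the
sense of the continuity property. Each approximant is a chain. For $s>0$ its
determinant is a product over primitive periodic orbits,
$D(s)=\prod_\gamma(1-A_\gamma\e^{-s\ell_\gamma})$, with probabilities
$A_\gamma\ge0$. The orbit confined to the first bond has $A_\gamma=1/2$ and
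$\ell_\gamma=x_0$. Removing its factor shows that
\[
\frac{d}{ds}\ln\frac{s f(s)}{1-\frac12\e^{-sx_0}}
\]
is the Laplace transform of a positive measure, that is, completely monotone.
This property passes to the limit, where the function equals
$1/s-x_0\sum_{q\ge1}2^{-q}\e^{-sqx_0}$. But that is the Laplace transform of a
measure with negative atoms, a contradiction.

{\bf Exponential growth fixes the slope:} Let $x$ not be an atom, and suppose
that $u(x;-t)\ge\e^{ct}$ for some $c>0$ and a sequence $t\to\infty$. We claim
that $y=u'/(tu)$ satisfies
\begin{equation}
\label{eq:slope}
y(x)\ge5/6
\end{equation}
for all large $t$ in the sequence.

We take $y$ right-continuous. By (\ref{eq:uode}) it obeys the Riccati equation
\begin{equation}
dy=t\,y(1-y)\,dx-d\rho .
\end{equation}
By (\ref{eq:negaxis}) we have $c\le x$, and with $\delta=c/2$ the integral of
$y$ over $[\delta,x]$ is at least $c/2$. Comparison with the case $\rho=0$
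gives $y\le2$ on this interval for large $t$. So $y\ge c/4$ on a subset of
Lebesgue measure at least $c/8$.

Let $\mu<1$ be the largest mass of an atom in $[\delta,x]$, and choose
$\eta>0$ with $6\eta<\min(c/2,1-\mu)$. Let $Z$ be the finite set of atoms in
$[\delta,x]$ heavier than $\eta/2$. Without them, $\rho$ gives mass at most
$\eta$ to every sufficiently short subinterval. Hence, for large $t$, if
$[a,b]$ avoids $Z$ and $\eta\le y\le1-\eta$ on $(a,b)$, then
\begin{equation}
y(b)\ge y(a^-)-\eta+\tfrac12t\eta\,(b-a).
\end{equation}
A solution starting from a value at least $3\eta$ therefore cannot fall below
$2\eta$. It reaches $1-\eta$ within the distance $2/(t\eta)$ and then stays at
least $1-2\eta$ until it meets a point of $Z$. There it loses at most $\mu$,
is left with more than $3\eta$, and recovers in the same way.

We can start at a point where $y\ge c/4>3\eta$ and whose distance from
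$Z\cup\{x\}$ is bounded below independently of $t$. Since $x\notin Z$, we
arrive with $y(x)\ge1-2\eta>5/6$. By symmetry, exponential growth of
$v(x;-t)$ implies $-v'/(tv)\ge5/6$ at $x$.

{\bf Conclusion:} For fixed $x$, the entire function $u(x;\cdot)$ has
exponential type and grows at most polynomially for $\mathrm{Re}\,s\ge0$. We use
two classical facts about such functions \cite{Boas,Levin}. First,
$t^{-1}\ln|u(x;-t)|$ converges to the type of the function as $t\to\infty$
outside a set of finite logarithmic measure (Ahlfors and Heins). Second, if the
type is zero, the function is a polynomial. Being bounded for $s>0$, it is
then the constant $u(x;0)=x$. The same holds for $v$, with the constant $1-x$.

Suppose that $x$ is not an atom and that neither $u(x;\cdot)$ nor $v(x;\cdot)$
is constant. Then both grow exponentially along a common sequence $s=-t$. Now
(\ref{eq:wronski}) and (\ref{eq:slope}) give
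\begin{equation}
1=t\,uv\,\Big(\frac{u'}{tu}-\frac{v'}{tv}-1\Big)\ge\frac23\,t\,uv\to\infty,
\end{equation}
which is absurd.

So the two sets $\{x:u(x;\cdot)\equiv x\}$ and $\{x:v(x;\cdot)\equiv1-x\}$
cover all points which are not atoms. They are closed in $(0,1)$ and hence
cover the whole interval. They are disjoint, since (\ref{eq:wronski}) gives
$suv\le1$ for $s>0$, at all $x$ by continuity. As $(0,1)$ is connected, one of
them is everything. Inserting $u=x$ into (\ref{eq:uode}) yields $\rho=dx/x$.
The other case is the mirror image. \eop

\section{Rings}
\label{app:ring}

We place the ring on $\mathbb R/\mathbb Z$. Equation (\ref{eq:string}) now has
periodic boundary conditions, and $\cT_n(s)$ acts on
$H^1(\mathbb R/\mathbb Z)$. It is invertible for $0<|s|<g$. We assume
$g\to\infty$ and pass to subsequences freely.

{\bf The resistance diverges somewhere:} Formula (\ref{eq:pieces}) still holds,
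except that the configuration without mirrors contributes $(1-\e^{-s/2})^2$.
Suppose that $\sum_jr_j$ stays bounded. Then $D(s)/\prod_j(1-a_j)$ is bounded
in modulus by $C\e^{\max(0,-\mathrm{Re}\,s)}$, and it is at least
$(1-\e^{-s/2})^2$ for $s>0$. A limit of these functions is entire of
exponential type and vanishes at $s=0$ only. It thus has the form
$c\,s^p\e^{bs}$ with $p\ge1$, and cannot stay between two positive constants
as $s\to+\infty$. This is a contradiction.

So the total resistance diverges, and we can choose the origin such that every
neighborhood of it has diverging resistance.

{\bf The limiting profile:} For small $t>0$ the form $Q_{-t}$ is positive on
functions of mean zero, so it has at most one negative direction. By
invertibility this remains true for $0<t<g$.

Let $J$ have compact support in $(0,1)$, and take a tent function around the
origin whose support is disjoint from that of $J$. The value of $Q_{-t}$ on the
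tent tends to $-\infty$. Hence $Q_{-t}(J)\ge0$ for large $n$. As in
Sect.~\ref{sub:rigid}, we get a vague limit $\rho$ on $(0,1)$ which obeys
(\ref{eq:pos}) and (\ref{eq:layer}). Let $\cT(s)$ be its operator on $H^1_0$.
We show that $\cT(s_0)$ is invertible for every $s_0\neq0$.

Suppose that $s_n\to s\ne0$ and $\cT_n(s_n)J_n=h_n$, with $J_n$ bounded and
$h_n\to h$. Then $\int|J_n|^2d\rho_n$ is bounded. A uniform limit $J$ of the
$J_n$ must therefore vanish at the origin. Testing against compactly
supported functions shows that it solves $\cT(s)J=h$, with $h$ restricted as a
functional to $H^1_0$.

Take a small circle around $s_0$ which does not enclose or meet $0$ and on
which $\cT$ is invertible. We claim that the inverses $\cT_n^{-1}$ are bounded
on it. Otherwise there are $J_n$ of norm $1$ with $h_n\to0$, and the preceding
remark gives $J_n\to0$ uniformly. Let $\Lambda_n\to\infty$ be the resistance of
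$[-\epsilon,\epsilon]$, and let $m_n$ be the $\rho_n$-mean of $J_n$ there. Then
\begin{equation}
\int_{[-\epsilon,\epsilon]}|J_n|^2d\rho_n=\Lambda_n|m_n|^2+V_n,\qquad
V_n=\int_{[-\epsilon,\epsilon]}|J_n-m_n|^2d\rho_n .
\end{equation}
Extend the cutoff $\chi$ of Sect.~\ref{sub:rigid} to an even function. Testing
the equation with $\chi$ shows that $\Lambda_nm_n$ is bounded, so
$\Lambda_n|m_n|^2\to0$. Next, $|J_n-m_n|\le2\sqrt\epsilon$ on the support of
$\chi$, which gives
\begin{equation}
Q_{-1/\epsilon}\big(\xi\chi+\zeta\chi(J_n-m_n)\big)\le
|\xi|^2\,\frac{C-\Lambda_n}\epsilon+|\zeta|^2\Big(C-\frac{V_n}\epsilon\Big)
\end{equation}
for all complex $\xi,\zeta$, with an absolute constant $C$. There is at most
one negative direction, so $V_n\le C\epsilon$ for large $n$. Since $\epsilon$
is arbitrary, $\int|J_n|^2d\rho_n\to0$. But then $Q_{s_n}(J_n)\to0$ forces
$\|J_n'\|\to0$, contradicting the normalization.

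The maximum principle now bounds $\cT_n(s_0)^{-1}$. The remark on limits shows
that $\cT(s_0)$ is onto, hence invertible. By App.~\ref{app:rigid}, $\rho$ is
$dx/x$ or $dx/(1-x)$.

{\bf The quantum ring is cut at the origin:} Let $S_1(\lambda)$ be the
$2\times2$ scattering matrix of the arc $[-\epsilon,\epsilon]$, with the
reflection amplitudes on the diagonal. Let $S_2(\lambda)$ be that of the
complementary arc, to which we assign the phases of the two bonds that are
cut. Levels occur when $S_1S_2$ has the eigenvalue $1$. The time-delay matrices
$-\I S_i^\dagger\partial_\lambda S_i$ are positive, so the eigenphases
$\vartheta_{1,2}$ of $S_1S_2$ increase with $\lambda$. Reducing them to
$[0,2\pi)$ we have
\begin{equation}
\label{eq:ringcount}
2\pi\cN(\lambda)=\Theta_1+\Theta_2
-\sum_{i=1,2}\big(\vartheta_i(\lambda)-\vartheta_i(0)\big),
\end{equation}
where $\Theta_i$ is the increase of $\arg\det S_i$ over $[0,\lambda]$.

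Up to a constant phase, the transmission amplitude of the short arc is
\begin{equation}
t_1=\e^{\I\epsilon\lambda}\prod_j\frac{\sqrt{1-a_j}}{1-\sqrt{a_j}\,B_j}.
\end{equation}
Here $B_j$ is the reflection amplitude of the part of the arc to the left of
the vertex $j$. It has modulus at most $1$ and contains a fresh uniform phase.
Since $\arg\det S_1=2\arg t_1+\mathrm{const}$, we get
$\langle\Theta_1\rangle=2\epsilon\lambda$. With probability at least
$1-2\lambda\sqrt\epsilon$ we thus have $\Theta_1\le\sqrt\epsilon$, and then
$S_1$ varies by at most $\sqrt\epsilon$ over $[0,\lambda]$.

The phase average of $|1-\sqrt a\,B|^{-1}$ is at most
$\sum_m[(\frac12)_m/m!]^2a^m\le(1-a)^{-1/4}$, by comparison of coefficients.
Hence
\begin{equation}
\langle|t_1|\rangle\le\prod_j(1-a_j)^{1/4}\le(1+\Lambda_n)^{-1/4}\to0 .
\end{equation}
So, except with probability $\mathcal O(\sqrt\epsilon)+o(1)$, the matrix $S_1$
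stays within $\mathcal O(\sqrt\epsilon)$ of a constant diagonal unitary matrix
$S_0$, chosen as a function of $S_1(0)$.

Replacing $S_1$ by $S_0$ gives the chain truncated by mirrors at $\epsilon$ and
$1-\epsilon$. By (\ref{eq:ringcount}) the level count is unchanged, unless
$S_0S_2$ has an eigenvalue within $\mathcal O(\sqrt\epsilon)$ of $1$ at one end
of $[0,\lambda]$. That has probability $\mathcal O(\sqrt\epsilon)$, because a
common shift of the round-trip phases of the two cut bonds rotates the spectrum
of $S_0S_2$ rigidly. This estimate takes the place of (\ref{eq:trunc}). The
rest of Sect.~\ref{sec:universal} applies unchanged and proves Theorem 1 for
rings. \eop

\section{Moments of the level count}
\label{app:moments}

We adapt the spectral averaging argument of Combes, Germinet and Klein
\cite{CGK}. Let $\cN$ be the number of levels of a chain in an interval $I$,
and let $(\cN)_p=\cN(\cN-1)\cdots(\cN-p+1)$. We claim that
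\begin{equation}
\label{eq:moments}
\langle(\cN)_p\rangle\le(|I|/2\pi)^p .
\end{equation}

For any bond $b$ with round-trip phase $\varphi_b$, the levels solve
$\varphi_b+\gamma_b(\lambda)\in2\pi\mathbb Z$, where $\gamma_b$ increases and
does not depend on $\varphi_b$. Thus
$\partial\lambda_i/\partial\varphi_b=-1/\gamma_b'(\lambda_i)$. Shifting every
$\varphi_b$ by $w_bt$ shifts all levels by $-t$, so
$\sum_bw_b/\gamma_b'(\lambda_i)=1$. Therefore
\begin{equation}
\cN=\sum_bw_b\,\mu_b,\qquad\mu_b=\sum_{\lambda_i\in I}1/\gamma_b'(\lambda_i).
\end{equation}
The average of $\mu_b$ over $\varphi_b$ alone is $|I|/2\pi$. The minimum
$\cN_b$ of $\cN$ over $\varphi_b$ satisfies $\cN-1\le\cN_b\le\cN$. Hence
\begin{equation}
\langle(\cN)_p\rangle\le\sum_bw_b\,\big\langle\mu_b\,(\cN_b)_{p-1}\big\rangle
\le\frac{|I|}{2\pi}\,\langle(\cN)_{p-1}\rangle ,
\end{equation}
and (\ref{eq:moments}) follows by induction.

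A ring becomes a chain when we insert mirrors with independent uniform phases
at one point. Applying (\ref{eq:ringcount}) with an arc of length zero shows
that the count changes by less than $4$. So all moments are bounded for rings
as well.

\end{document}
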